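\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\im}{\mathrm{Im}\,}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textsl{#1.} }{\ \rule{0.4em}{0.7em}\medskip}

\begin{document}

\title{A short derivation of the S-matrix \\ for a locally deformed leaky wire}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We give a short proof of the results of Exner and Kondej on
scattering for $-\Delta-\alpha\delta(x-\Gamma)$ in $L^2(\R^2)$, with
$\Gamma$ straight outside a compact set: the wave operators exist and
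are complete, and at negative energies the transmission and reflection
amplitudes are determined by an integral equation on the deformation.
No two-dimensional Green function is computed or estimated. The proof
covers every energy in $(-\frac14\alpha^2,0)$, embedded eigenvalues
included, and corrects a sign and a factor of two in the amplitudes.}
\end{quote}


\section{Introduction}

A leaky quantum wire binds a particle to a curve or a graph $\Gamma$
while leaving the rest of the plane accessible by tunnelling. Its
Hamiltonian is formally
\begin{equation}\label{formal}
H_\Gamma=-\Delta-\alpha\delta(x-\Gamma)\,,\quad \alpha>0\,.
\end{equation}
The straight wire $\Sigma=\R\times\{0\}$ carries, at each energy
$\lambda\in I:=(-\frac14\alpha^2,0)$, the two guided waves
$\omega_\lambda$ and $\bar\omega_\lambda$, where
\begin{equation}\label{omega}
\omega_\lambda(x)=\e^{ikx_1}\phi(x_2)\,,\quad
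\phi(x_2)=\e^{-\alpha|x_2|/2}\,,\quad
k=\big(\lambda+\tfrac14\alpha^2\big)^{1/2}.
\end{equation}
One wants to know what happens to them when a bounded part of the wire
is changed.

This question was answered by Exner and Kondej \cite{EK}. They derived a
Krein-type formula from kernel estimates and combined it with a cut-off
argument to show that the resolvent difference is trace class. To find
the amplitudes \cite[Thm.~3.2]{EK} they regularized the incident wave
and used a principal-value representation of the Green function of
$H_\Sigma$, taking it and its asymptotics from their earlier work.
Subsequent papers deal with other geometries: wires in $\R^3$
\cite{EK3}, asymptotically straight smooth curves \cite{Di}, and a
deformed plane with repulsive coupling \cite{CFP}. The first of these
follows the trace-class argument of \cite{EK}; the other two establish
limiting absorption principles in weighted spaces.

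The purpose of this note is to obtain the results of \cite{EK} from two
direct consequences of separation of variables, which we prove in
Sec.~\ref{s:straight}. The first is that functions in the domain of
$H_\Sigma$ are continuous and vanish at infinity. The second is that
$H_\Sigma\ge0$ once the guided mode is projected out, so that at
negative energies the resolvent consists of a one-dimensional free
resolvent and a regular remainder. The first fact does two jobs: it
gives the trace-class property in Sec.~\ref{s:wave}, and the decay of
the remainder in Sec.~\ref{s:smatrix}. After that the amplitudes can be
read off.

Our statement of the main result, Theorem~\ref{t:main}, departs from
\cite[Thm.~3.2]{EK} in two respects. The formulae given there contain
the inverse of an operator $\Theta$ which need not be invertible; we
show that the relevant equation is nevertheless always solvable.
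Furthermore, a sign and a factor of two have to be corrected, since the
printed amplitudes do not conserve probability. Both points are
explained in Remarks~\ref{r:const} and \ref{r:embedded}.

The comparison with $H_\Sigma$, the operator $\Theta$ and the form of
the generalized eigenfunctions are due to \cite{EK}. The tools are also
known, and only their combination in this problem is claimed here.
Splitting off the transverse ground state is customary for waveguides,
see \cite{EKL} for a related model. Resolvent differences are factorized
through trace maps in \cite{BLL,Ro}, and mapping properties into
$L^\infty$ are used for trace estimates in \cite{St}. The flux argument
of Lemma~\ref{l:solve} is a standard one in diffraction theory,
cf.~\cite{BS,CHNT}.


\section{The locally deformed wire}

\subsection{Geometry of $\Gamma$ and the Hamiltonian}\label{s:def}

We suppose that $\Gamma\subset\R^2$ is a Borel set such that
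\begin{description}
\item[(a1)] $\Gamma$ and $\Sigma$ coincide outside a compact set,
\item[(a2)] $\Gamma\setminus\Sigma$ is contained in a finite union of
compact regular $C^1$ arcs.
\end{description}
Crossings and cusps, which are excluded in \cite{EK}, do no harm here.
Let $\nu$ be the length measure on
$\Lambda:=(\Sigma\setminus\Gamma)\cup(\Gamma\setminus\Sigma)$. It is
finite, and we fix $a>0$ such that its support lies in $\{|x_1|<a\}$. We
put $\h:=L^2(\nu)$ and denote by $U$ the multiplication in $\h$ by $+1$
on $\Sigma\setminus\Gamma$ and by $-1$ on $\Gamma\setminus\Sigma$.
Scalar products are linear in the first argument. Finally, $W$ is the
Sobolev space of functions with $u,\nabla u\in L^2\equiv L^2(\R^2)$, and
$W^*\supset L^2$ is its antidual.

Each arc is covered by finitely many graphs of bounded slope over one of
the axes. On a graph $x_2=g(x_1)$ a function $u\in C_c^\infty(\R^2)$
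satisfies $|u(x_1,g(x_1))|^2\le\int_\R|u|\,|\partial_2u|\,\D x_2$.
Restriction to $\Lambda$ therefore extends to a map $J:W\to\h$ with
\begin{equation}\label{trace}
\|Ju\|_\h^2\le C\|u\|\,\|\nabla u\|\,,
\end{equation}
and the same bound holds for the trace on $\Sigma$. By mollification,
$J$ acts on continuous elements of $W$ as the ordinary restriction. If
$\zeta\in C_c^\infty(\R^2)$ equals one near $\bar\Lambda$, then
$Ju=J\zeta u$. Hence $J$ is defined on $W_{\rm loc}$, and by
(\ref{trace}) and Rellich's theorem \emph{$J:W\to\h$ is compact.}

In view of these bounds the form
$\|\nabla u\|^2-\alpha\int_\Gamma|u|^2$ is closed and semibounded on
$W$. It defines the self-adjoint operator $H_\Gamma$, and in particular
$H_\Sigma$. We also apply (\ref{formal}) to $u\in W_{\rm loc}$ in the
sense of distributions. With this understanding
\begin{equation}\label{pert}
H_\Gamma=H_\Sigma+\alpha J^*UJ\,,\qquad J^*f=f\nu\in W^*,
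\end{equation}
and $D(H_\Gamma)=\{u\in W:\,H_\Gamma u\in L^2\}$. Since $W$ is the form
domain, the resolvents $R_\Gamma(z)$ and $R_\Sigma(z)$ extend to
isomorphisms $W^*\to W$. By a generalized eigenfunction we mean a
nonzero solution $\psi\in W_{\rm loc}$ of $H_\Gamma\psi=\lambda\psi$.

\subsection{Domain and resolvent of $H_\Sigma$}\label{s:straight}

For the straight wire we have $H_\Sigma=A_1+A_2$, where
$A_1=-\partial_1^2$ and $A_2=-\partial_2^2-\alpha\delta(x_2)$ act in
different variables. The one-dimensional point interaction has the same
form domain as the free operator, and its spectrum consists of
$[0,\infty)$ and the simple eigenvalue $-\frac14\alpha^2$ with the
eigenfunction $\phi$ \cite[Sec.~I.3]{AGHH}. The spectrum of $H_\Sigma$
is thus $[-\frac14\alpha^2,\infty)$, and it is absolutely continuous
because that of $A_1$ is. We write $b:=1+\frac14\alpha^2$.

\begin{lemma}\label{l:dom}
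Every $u\in D(H_\Sigma)$ is continuous, tends to zero at infinity, and
satisfies $\sup|u|\le C\|(H_\Sigma+b+1)u\|$.
\end{lemma}
\begin{proof}
The operators $A_2+b\ge1$ and $1-\partial_2^2$ have the same form
domain, hence equivalent form norms. Using this, and then the inequality
$\sqrt{st}\le s+t$ for the commuting positive operators $A_1+1$ and
$A_2+b$, we get
\begin{align*}
\|(1+p_2^2)^{1/2}(1+p_1^2)^{1/2}\hat u\|
&\le C\|(A_2+b)^{1/2}(A_1+1)^{1/2}u\| \\
&\le C\|(H_\Sigma+b+1)u\|\,.
\end{align*}
The reciprocal of the weight on the left belongs to $L^2(\R^2)$. By the
Schwarz inequality $\|\hat u\|_{L^1}$ thus obeys a bound of the same
form, and the claims follow from Fourier inversion and the
Riemann--Lebesgue lemma.
\end{proof}

Since $\int_\R\phi^2=2/\alpha$, the projection onto the guided mode is
$$
(Pu)(x)=\frac\alpha2\,\phi(x_2)\int_\R u(x_1,y_2)\phi(y_2)\,\D y_2\,.
$$
It commutes with $H_\Sigma$, so it is bounded in $W$ and $W^*$ as well.
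On the range of $Q:=1-P$ we have $H_\Sigma\ge0$. For
$z\notin[0,\infty)$ let $R^\perp(z)$ be the resolvent of this part of
$H_\Sigma$, extended by zero on the range of $P$. The function
$(t+b)/(t-z)$ is bounded on $t\ge0$ and depends continuously on $z$ in
the supremum norm. By the spectral theorem, $R^\perp(z):W^*\to W$ is
therefore bounded, norm continuous in $z$, and symmetric for $z<0$; it
satisfies $(H_\Sigma-z)R^\perp(z)=Q$.

Let now $z\in\C^+\cup I$, where $\C^+$ is the open upper half-plane, and
let $k$ be the principal square root of $z+\frac14\alpha^2$. For
$f\in\h$ we define
\begin{equation}\label{G}
G(z)f:=u_f\otimes\phi+R^\perp(z)J^*f\,,
\end{equation}
where
\begin{equation}\label{uf}
u_f(x_1):=\frac{i\alpha}{4k}\int_\Lambda
\e^{ik|x_1-y_1|}\,\phi(y_2)f(y)\,\D\nu(y)\,.
\end{equation}

\begin{lemma}\label{l:G}
We have $(H_\Sigma-z)G(z)f=J^*f$, and $G(z)=R_\Sigma(z)J^*$ if
$z\in\C^+$. For any $\zeta\in C_c^\infty(\R^2)$ the operator
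$\zeta G(z):\h\to W$ is bounded and norm continuous in $z\in\C^+\cup I$.
\end{lemma}
\begin{proof}
Let $m_f$ be the image of the finite complex measure
$\phi(y_2)f(y)\,\D\nu(y)$ under $y\mapsto y_1$. Evaluating $(f,JPv)_\h$
on test functions $v$ we find
\begin{equation}\label{PJ}
PJ^*f=\frac\alpha2\,m_f\otimes\phi\,.
\end{equation}
As $\frac{i}{2k}\e^{ik|x_1|}$ is a fundamental solution of
$-\partial_1^2-k^2$, we have $-u_f''-k^2u_f=\frac\alpha2m_f$. Hence
$H_\Sigma-z$ maps the two terms of (\ref{G}) to $PJ^*f$ and $QJ^*f$,
respectively, which proves the first claim. If $z\in\C^+$, then
$\im k>0$ and $G(z)f\in W$, which proves the second one. Finally, the
kernel in (\ref{uf}) and its $x_1$-derivative are bounded and continuous
in $k\ne0$, uniformly for $x_1$ in bounded sets and $y\in\Lambda$.
\end{proof}

\subsection{Essential spectrum and wave operators}\label{s:wave}

We use two classical results on a pair of self-adjoint operators. If the
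difference of their resolvents at a common regular point is compact, the
essential spectra coincide (Weyl); if it is trace class, the wave
operators exist and are complete (Kuroda--Birman). See
\cite[Thms.~XIII.14 and XI.9]{RS}.

\begin{theorem}\label{t:wave}
For real $z$ below both spectra, $R_\Gamma(z)-R_\Sigma(z)$ is trace
class. Consequently,
$\sigma_{\rm ess}(H_\Gamma)=[-\frac14\alpha^2,\infty)$, and the wave
operators
$\Omega_\pm=\mbox{\rm s-}\!\lim_{t\to\pm\infty}
\e^{itH_\Gamma}\e^{-itH_\Sigma}$ exist and are complete.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:dom} the functionals $v\mapsto(R_\Sigma v)(x)$ on $L^2$
are bounded uniformly in $x$. For an orthonormal basis $\{e_n\}$ this
means $\sum_n|(R_\Sigma e_n)(x)|^2\le C$. Integrating with respect to
the finite measure $\nu$ we see that $JR_\Sigma:L^2\to\h$ is
Hilbert--Schmidt. Next, (\ref{pert}) gives
$$
R_\Gamma-R_\Sigma=-\alpha R_\Sigma J^*UJR_\Gamma
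=-\alpha R_\Gamma J^*UJR_\Sigma\,.
$$
Substituting the second identity into the first one we obtain
$$
R_\Gamma-R_\Sigma=(JR_\Sigma)^*
\big(\alpha^2\,UJR_\Gamma J^*U-\alpha U\big)\,JR_\Sigma\,.
$$
The middle factor is bounded in $\h$, so the product is trace class.
\end{proof}


\section{Generalized eigenfunctions and scattering amplitudes}
\label{s:smatrix}

Fix $\lambda\in I$ and put
$$
s(\lambda):=\frac{i\alpha}{4k}\,,\qquad
\Theta(\lambda):=-\alpha^{-1}U-JG(\lambda)\,.
$$
By Lemma~\ref{l:G}, $G(\lambda)$ and $JG(\lambda)$ are the boundary
values at $\lambda+i0$ of $R_\Sigma J^*$ and $JR_\Sigma J^*$. Thus
$G(\lambda)$ and $\Theta(\lambda)$ are the operators called
$\mathrm{R}^{k_\alpha(\lambda)}_{\Sigma,\nu}$ and
$\Theta^{k_\alpha(\lambda)}$ in \cite{EK}. We shall mostly drop
$\lambda$ from the notation. The role of $\Theta$ is explained by the
identity
\begin{equation}\label{key}
(H_\Gamma-\lambda)(c\,\omega+Gf)=\alpha J^*U(c\,J\omega-\Theta f)\,,
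\quad c\in\C,\ f\in\h\,,
\end{equation}
which follows from (\ref{pert}), Lemma~\ref{l:G} and
$H_\Sigma\omega=\lambda\omega$. It remains to find the behaviour of $Gf$
at large distances and to solve the equation $\Theta f=J\omega$.

\begin{lemma}\label{l:far}
For $f\in\h$ the function $w:=R^\perp(\lambda)J^*f\in W$ tends to zero
as $|x_1|\to\infty$, uniformly in $x_2$, and
\begin{equation}\label{far}
Gf-w=\left\{\begin{array}{lcl}
s\,(f,J\omega)_\h\;\omega & \mathrm{for} & x_1\ge a\,,\\[.3em]
s\,(f,J\bar\omega)_\h\;\bar\omega & \mathrm{for} & x_1\le-a\,.
\end{array}\right.
\end{equation}
\end{lemma}
\begin{proof}
For $\pm x_1\ge a$ we have $|x_1-y_1|=\pm(x_1-y_1)$ in (\ref{uf}), which
gives (\ref{far}). Let $\chi$ be a smooth function of $x_1$ equal to
zero for $|x_1|\le a$ and to one for $|x_1|\ge a+1$. By (\ref{PJ}) the
distribution $(H_\Sigma-\lambda)w=J^*f-PJ^*f$ is supported in
$\{|x_1|<a\}$. Therefore
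$$
(H_\Sigma-\lambda)(\chi w)=-2\chi'\partial_1w-\chi''w\in L^2 .
$$
Hence $\chi w\in D(H_\Sigma)$, and Lemma~\ref{l:dom} applies.
\end{proof}

\begin{lemma}\label{l:solve}
The equation $\Theta f=J\omega$ has a solution $f\in\h$, and the numbers
$(f,J\omega)_\h$ and $(f,J\bar\omega)_\h$ are the same for all
solutions. Unless $\lambda$ is an eigenvalue of $H_\Gamma$, the operator
$\Theta$ is boundedly invertible.
\end{lemma}
\begin{proof}
Since $U$ is invertible and $JG$ is compact, $\Theta$ is a Fredholm
operator of index zero. The operators $U$ and $JR^\perp(\lambda)J^*$ are
self-adjoint, so only the term (\ref{uf}) contributes to $\im\Theta$.
The kernel of $\im\Theta$ is thus
$-\frac{\alpha}{4k}\cos\big(k(x_1-y_1)\big)\phi(x_2)\phi(y_2)$, that is,
\begin{equation}\label{flux}
\im(\Theta g,g)_\h=-\frac{\alpha}{8k}
\Big(|(g,J\omega)_\h|^2+|(g,J\bar\omega)_\h|^2\Big)\,,\quad g\in\h\,.
\end{equation}
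If $\Theta g=0$ or $\Theta^*g=0$, the left-hand side vanishes, and $g$
is orthogonal to $J\omega$ and $J\bar\omega$. This shows both that
$J\omega\in(\ker\Theta^*)^\perp=\mathrm{Ran}\,\Theta$ and that the two
numbers do not depend on the solution.

If $\Theta$ is not invertible, take $0\ne g\in\ker\Theta$. By the
orthogonality just proved and (\ref{far}), $u_g$ vanishes for
$|x_1|\ge a$, so $Gg\in W$. Moreover, $JGg=-\alpha^{-1}Ug\ne0$, and
(\ref{key}) with $c=0$ shows that $Gg$ is an eigenfunction of
$H_\Gamma$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{t:main}
Assume {\rm (a1), (a2)}. For any $\lambda\in(-\frac14\alpha^2,0)$ there
is an $f_\lambda\in\h$ with $\Theta(\lambda)f_\lambda=J\omega_\lambda$;
apart from the at most countably many eigenvalues of $H_\Gamma$ it is
unique, $f_\lambda=\Theta(\lambda)^{-1}J\omega_\lambda$. The function
$\psi_\lambda:=\omega_\lambda+G(\lambda)f_\lambda$ is a generalized
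eigenfunction of $H_\Gamma$, and
$$
\psi_\lambda(x)=w_\lambda(x)+\left\{\begin{array}{lcl}
\mathcal{T}(\lambda)\,\e^{ikx_1}\,\e^{-\alpha|x_2|/2}
& \mathrm{for} & x_1\ge a\,,\\[.3em]
\big(\e^{ikx_1}+\mathcal{R}(\lambda)\,\e^{-ikx_1}\big)\,
\e^{-\alpha|x_2|/2} & \mathrm{for} & x_1\le-a\,,
\end{array}\right.
$$
where $w_\lambda\in W$ tends to zero as $|x_1|\to\infty$, uniformly in
$x_2$. The transmission and reflection amplitudes are
\begin{equation}\label{TR}
\mathcal{T}(\lambda)=1+s(\lambda)\,(f_\lambda,J\omega_\lambda)_\h\,,
\qquad
\mathcal{R}(\lambda)=s(\lambda)\,(f_\lambda,J\bar\omega_\lambda)_\h\,.
\end{equation}
They are independent of the choice of $f_\lambda$ and satisfy
$|\mathcal{T}|^2+|\mathcal{R}|^2=1$.
\end{theorem}
\begin{proof}
Everything but the last identity follows from Lemma~\ref{l:solve},
relation (\ref{key}) with $c=1$, and Lemma~\ref{l:far}. Put
$X=(f_\lambda,J\omega)_\h$ and $Y=(f_\lambda,J\bar\omega)_\h$. For
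$g=f_\lambda$ the relation (\ref{flux}) reads
$2\,\im X=|s|(|X|^2+|Y|^2)$, and therefore
$|\mathcal{T}|^2+|\mathcal{R}|^2=1-2|s|\,\im X+|s|^2(|X|^2+|Y|^2)=1$.
\end{proof}

The amplitudes for a wave coming from the right are obtained by
interchanging $\omega_\lambda$ and $\bar\omega_\lambda$.

\begin{remark}\label{r:const}
{\rm In \cite[Thm.~3.2]{EK} the constant is printed as $i\alpha/(8k)$,
and $\mathcal{T}$ contains a minus sign. The amplitudes would then be
$1-\frac12sX$ and $\frac12sY$. By the above calculation their squared
moduli add up to $1+\frac34|s|^2(|X|^2+|Y|^2)$, which exceeds one
whenever there is any scattering. The formulae of \cite{EK} thus have to
be read as (\ref{TR}).}
\end{remark}

\begin{remark}\label{r:embedded}
{\rm Mirror symmetry, a known source of embedded eigenvalues
\cite{EK2,KK}, shows that $\Theta(\lambda)^{-1}$ may indeed fail to
exist. Let $\Gamma$ consist of $\Sigma$ and the segments
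$[-L,L]\times\{\pm d\}$ with $\alpha d>1$. On functions odd in $x_2$ the
operator $H_\Sigma$ is the free Laplacian, so by Theorem~\ref{t:wave}
the odd part of $H_\Gamma$ has the essential spectrum $[0,\infty)$. As
$L\to\infty$, its spectral bottom decreases to the value $-\kappa^2$
belonging to infinite lines, where $\kappa\in(0,\frac12\alpha)$ solves
$2\kappa=\alpha(1-\e^{-2\kappa d})$. For large $L$ there is thus an odd
eigenfunction $\psi$ with an eigenvalue $\lambda\in I$. Then
$g:=-\alpha UJ\psi$ is odd, so $u_g=0$, and (\ref{pert}) gives
$\psi=R^\perp(\lambda)J^*g=Gg$. Hence $g\ne0$ and $\Theta g=0$.}
\end{remark}


\section{Concluding remarks}

As in \cite{EK}, we have defined the S-matrix through the asymptotics of
generalized eigenfunctions, and the proof of the results of that paper
is complete. Our remainder is square integrable, however, so the usual
wave-packet argument gives a supplement: the same amplitudes describe
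the scattering operator $S=\Omega_+^*\Omega_-$. Let $K$ be the set of
$k\in(0,\frac12\alpha)$ such that $\Theta(\lambda)$ is invertible at
$\lambda=k^2-\frac14\alpha^2$. By Lemmata~\ref{l:G} and \ref{l:solve} it
is open and omits at most countably many points.

\begin{proposition}
For any $g\in C_c(K)$ we have
$$
S\int g(k)\,\omega_\lambda\,\D k=\int g(k)\big(\mathcal{T}(\lambda)\,
\omega_\lambda+\mathcal{R}(\lambda)\,\bar\omega_\lambda\big)\,\D k\,.
$$
\end{proposition}
\begin{proof}
Denote the integrals on the left and on the right by $\Phi_-$ and
$\Phi_+$. Let $\theta(x_1)$ be smooth, equal to zero for $x_1\le-a$ and
to one for $x_1\ge a$. By (\ref{G}) and (\ref{far}),
$$
\psi_\lambda=(1-\theta)(\omega_\lambda+\mathcal{R}\bar\omega_\lambda)
+\theta\,\mathcal{T}\omega_\lambda+r_\lambda\,,
$$
where $r_\lambda\in W$ depends continuously on $k\in K$. Together with
Plancherel's theorem this shows that
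$\Psi_t:=\int g(k)\e^{-it\lambda}\psi_\lambda\,\D k$ is a $C^1$ function
of $t$ with values in $W$. It solves $i\partial_t\Psi_t=H_\Gamma\Psi_t$,
so $\Psi_t=\e^{-itH_\Gamma}\Psi_0$. The contribution of $r_\lambda$
tends to zero in $L^2$ as $|t|\to\infty$ by the Riemann--Lebesgue lemma.
For a free one-dimensional packet with positive momenta, the $L^2$ norm
over $\{\pm x_1<a\}$ tends to zero as $t\to\pm\infty$, and for negative
momenta it does so as $t\to\mp\infty$ \cite[Thm.~IX.31]{RS}. Applying
this to the three remaining terms we get
$\|\Psi_t-\e^{-itH_\Sigma}\Phi_\pm\|\to0$ as $t\to\pm\infty$. Hence
$\Omega_-\Phi_-=\Psi_0=\Omega_+\Phi_+$.
\end{proof}

Let us also note that the geometry entered only in Sec.~\ref{s:def}.
What we needed is that $\nu$ is finite and compactly supported, and that
$\|Ju\|_\h^2\le\varepsilon\|\nabla u\|^2+C_\varepsilon\|u\|^2$ holds for
every $\varepsilon>0$, which can replace (\ref{trace}) throughout. This
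bound is valid for measures of the generalized Kato class \cite{BEKS},
so the weaker assumptions mentioned in \cite[Rem.~2.1]{EK} are covered
too. On the other hand, Sec.~\ref{s:smatrix} depends on $\lambda<0$, and
our estimates are not uniform in $\alpha$. They give no information on
the S-matrix at positive energies or on the strong-coupling conjecture
of \cite{EK}.


\end{document}
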